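# Threshold and existence of transverse patterns in an acoustical resonator from the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The onset of transverse patterns in a plane resonator with a vibrating wall is derived from the barotropic Navier–Stokes equations with slip walls. No dispersion, mode truncation, paraxial or mean-field approximation is used. For small losses, and for every driving frequency outside a discrete set, the plane wave is proved to lose stability at a threshold given in closed form, always with a nonzero transverse wavenumber.

The known mean-field threshold is recovered as a limiting case. In a liquid between lossless walls, a strongly nondegenerate pair of waves is excited well before the subharmonic. Above threshold, exact periodic patterns of the nonlinear equations are shown to exist.

## I. Introduction.

An extended system that is driven uniformly may respond with a periodic structure once the driving exceeds a threshold [1]. A theory of this transition must first provide the threshold and the wavelength. For thermal convection and Faraday waves, both have been computed from the equations of hydrodynamics [1,2]. For sound in a resonator they have been taken from reduced models.

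The relevant process is parametric sound generation, in which a pump of frequency $\Omega$ decays into two waves with $\omega_1+\omega_2=\Omega$. It was observed in liquid-filled interferometers [3–5], where the axial modes were described by a Mathieu equation [4], and later in superfluid helium [6]. Ostrovsky, Soustova and Sutin [7] developed a three-mode theory, in which the threshold balances a coupling coefficient against the geometric mean of two decay rates. They also used the transverse structure of the modes as a source of dispersion.

Sánchez-Morcillo [8] treated resonators of large aspect ratio, and obtained the mean-field equations of the degenerate optical parametric oscillator [9]. For negative subharmonic detuning $\Delta_1$, these predict an instability with

$$k_\perp=\sqrt{-\Delta_1/a_1},\qquad {\cal E}_{th}=\sqrt{1+\Delta_0^2},\tag{1}$$

where $a_1$ is the diffraction coefficient, ${\cal E}$ the pump and $\Delta_0$ its detuning. Later work rederived the model by multiple scales and found stripes and squares numerically [10], added the second harmonic for plane waves [11], and considered structures of thermal origin [12].

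Equation (1) rests on four assumptions: dispersion suppresses all frequencies but two, the waves are paraxial, each frequency excites one longitudinal mode, and the decay is degenerate. Ordinary fluids, however, are nondispersive, and the measured pairs can be far from degenerate [11].

Closer to the hydrodynamic equations, a shaken compressible layer was studied through an approximate Mathieu equation in [13]. Rigorous results concern the periodic response of acoustic models to small forcing [14], the spectrum of weakly forced viscous layers [15], and bifurcation from steady compressible flows [16]. We know of no earlier derivation of the acoustic pattern threshold from the full equations.

This paper removes all four assumptions. We first prove a sharp instability criterion for the Navier–Stokes equations at small losses (Theorem 1), and determine which waves are excited first. We then prove that the nonlinear equations have patterned solutions (Theorem 2). The technical parts of the proofs are collected in the Appendix.

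## II. Model equations.

The fluid fills the laterally unbounded layer $0<z<L(t)=\pi+H\cos\Omega t$. Units are such that the mean density and the sound velocity are 1, and the mean length is $\pi$. The motion obeys

$$\partial_t\rho+\nabla\cdot(\rho\mathbf v)=0,\qquad \rho(\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v+\alpha\mathbf v)+\nabla p=\mathbb L\mathbf v,\tag{2}$$

with $\mathbb L\mathbf v=\delta\nabla\nabla\cdot\mathbf v-\mu\nabla\times\nabla\times\mathbf v$. Here $\mu$ is the shear viscosity and $\delta$ the diffusivity of sound. The pressure $p(\rho)$ is any smooth function with $p'(1)=1$ and $p''(1)=2b$, where $b=B/2A>0$. The walls are impermeable and exert no tangential stress.

The drag $\alpha\ge0$ is optional. It adds the same decay rate to all modes, and so plays the part of the wall losses in [8]. The case $\alpha=0$ is the pure Navier–Stokes system.

We consider $\delta\to0$ with $\Omega$, $\mu/\delta>0$, $\alpha/\delta$ and $h=H/\delta$ fixed. The only restriction on the frequency is

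$$2\Omega\notin\mathbb Z,\qquad 2\Omega^2\notin\mathbb Z.\tag{3}$$

A cavity mode $e^{ikx}\cos mz$ has frequency $\kappa=\sqrt{k^2+m^2}$ and decay rate $\gamma=(\alpha+\delta\kappa^2)/2$. We call *pair* any two integers $0\le m_1\le m_2$ with $m_1+m_2<\Omega$. There are finitely many pairs, and $(0,0)$ is always one. The frequencies of the two modes add up to $\Omega$ at exactly one wavenumber $k=K>0$. With $\eta_\pm=1-(m_1\pm m_2)^2/\Omega^2$, this wavenumber and the frequencies are

$$K=\frac\Omega2\sqrt{\eta_+\eta_-},\qquad \omega_{1,2}=\frac\Omega2\mp\frac{m_2^2-m_1^2}{2\Omega}.\tag{4}$$

Writing $\Sigma=\eta_++\eta_--\eta_+\eta_-$, we have

$$4\omega_1\omega_2=\Omega^2\Sigma,\qquad 4(\omega_1\omega_2+K^2)=\Omega^2(\eta_++\eta_-),\qquad 4m_1m_2=\Omega^2(\eta_--\eta_+).\tag{5}$$

The corresponding decay rates are $\gamma_j=(\alpha+\delta\omega_j^2)/2$. The mode norms are $N_j=\pi$ if $m_j=0$ and $N_j=\pi/2$ otherwise.

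## III. Homogeneous solution

Transversely uniform motions are best described by the position $Z(\xi,t)$ of the fluid plane with mass coordinate $\xi\in[0,\pi]$. The density is $\bar\rho=1/J$, with $J=Z_\xi$, and (2) becomes

$$Z_{tt}+\alpha Z_t=\partial_\xi\left[-p(1/J)+\delta J_t/J\right],\qquad Z(0,t)=0,\quad Z(\pi,t)=L(t).\tag{6}$$

Appendix A proves that, for small $\delta$, (6) has a locally unique solution of period $T=2\pi/\Omega$ such that

$$J=1+\delta S,\qquad S=S_0+O(\delta),\tag{7}$$

$$S_0=h\,\sigma(\xi)\cos\Omega t,\qquad \sigma=\frac{\Omega\cos\Omega\xi}{\sin\pi\Omega}.\tag{8}$$

The derivatives of $S$, up to any fixed order, are bounded uniformly in $\delta$. We refer to this exact solution, which includes all the harmonics, as the plane wave.

## IV. Linear stability analysis

By isotropy, perturbations may be taken proportional to $e^{ikx}$ with $k\ge0$. The component $v_y$ obeys a separate diffusion equation, and decays unless it is uniform and $\alpha=0$. For the other fields we put $\rho=\bar\rho(1+r)$, $v_x=u$ and $v_z=Z_t+w/J$, as functions of $\xi$ and $t$. The linearized equations are

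$$\begin{aligned}
r_t+iku+\partial_\xi(J^{-2}w)&=0,\\
u_t+\alpha u+ikc^2r&=ik\delta JD+\mu\zeta_\xi,\\
w_t+\alpha w+\partial_\xi(c^2r)&=\delta JD_\xi-ik\mu J^2\zeta-\delta rJ\,\partial_\xi(J_t/J).
\end{aligned}\tag{9}$$

Here $c^2=p'(1/J)$, $D=iku+J^{-1}\partial_\xi(w/J)$ and $\zeta=(u_\xi-ikw)/J$. At the walls $w=\zeta=0$.

A normal mode is a solution $e^{\lambda t}U$ in which $U=(r,u,w)$ has period $T$. We may take $|{\rm Im}\,\lambda|\le\Omega/2$. We expand $U$ in the harmonics $e^{in\Omega t}$, with $\cos m\xi$ for $r,u$ and $\sin m\xi$ for $w$. Then (9) reads $({\cal T}_0+\delta{\cal B})U=0$, where ${\cal T}_0$ is the operator for $J=1$. Equivalently,

$$U=-{\cal G}{\cal B}U,\qquad {\cal G}=\delta\,{\cal T}_0^{-1}.\tag{10}$$

With $\nabla=(ik,\partial_\xi)$, the leading part of ${\cal B}$ is, by (7),

$${\cal B}_0U=\big(-2\partial_\xi(S_0w),\;-2b\nabla(S_0r)\big).\tag{11}$$

The operator ${\cal T}_0$ acts separately on each block $(n,m)$. Within a block, it separates the solenoidal and potential parts of $\mathbf V=(u,w)$. The response of the velocity potential to a source $(F_r,\nabla F_\phi)$ is

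$$\phi=\frac{\tau F_\phi-F_r}{d},\qquad d=\tau^2+2\gamma\tau+\kappa^2,\qquad \tau=\lambda+in\Omega.\tag{12}$$

Suppose that a mode with ${\rm Re}\,\lambda\ge0$ exists for each $\delta$ in a sequence tending to zero. Appendix B shows that, along a subsequence, $k\to k_*<\infty$ and $\lambda\to i\varpi$ with $\varpi$ real. Appendix C shows that the case $k_*=\varpi=0$ contains only *trivial modes*, with $k=\lambda=0$. These are a change of the total mass and, if $\alpha=0$, a uniform drift.

In every other case ${\cal G}{\cal B}$ converges in operator norm to a compact operator ${\cal G}_*{\cal B}_0$, where ${\cal G}_*$ is the blockwise limit of ${\cal G}$ (Appendix B). The equation $U=-{\cal G}_*{\cal B}_0U$ must then have a nonzero solution. We now solve it.

Since the force in (11) is a gradient, no solenoidal part is excited. A potential part survives only if its block is resonant,

$$(\varpi+n\Omega)^2=k_*^2+m^2.\tag{13}$$

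It is then a free wave $(r,\mathbf V)=\phi\,(-\tau\cos m\xi,\nabla\cos m\xi)$, with $\tau=\pm i\kappa$. On this block

$$\frac\delta d\to\frac1{2\tau\chi},\qquad \chi=\lim\frac{\lambda+in\Omega\mp i\kappa+\gamma}{\delta},\qquad {\rm Re}\,\chi\ge\frac\gamma\delta>0,$$

and the block drops out if $\chi$ is infinite.

Condition (13) fixes at most one $m$ for each $n$. It cannot hold for three consecutive values of $n$, because its second difference would make $2\Omega^2$ an integer. As $S_0$ links only neighbouring harmonics, the problem splits into isolated couples. Denoting the second member of a couple by primes, (11) and (12) give

$$2N\tau\chi\,\phi=-hC\phi',\qquad 2N'\tau'\chi'\phi'=-hC\phi,\tag{14}$$

$$C=b\,\tau\tau'\int_0^\pi\sigma\cos m\xi\cos m'\xi\,d\xi-mm'\int_0^\pi\sigma\sin m\xi\sin m'\xi\,d\xi.$$

Note that $C$ is real. A nonzero solution requires $\chi\chi'=h^2C^2/(4NN'\tau\tau')$.

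If the two frequencies have the same sign, then $\tau\tau'<0$. This is impossible, since a product of two numbers with positive real parts cannot be zero or negative.

If they have opposite signs, their moduli add up to $\Omega$. Since $\Omega\notin\mathbb Z$, we have $k_*>0$. The couple is therefore a pair, with $k_*=K$ and $\tau\tau'=\omega_1\omega_2$. From $\int_0^\pi\sigma\cos j\xi\,d\xi=(-1)^j\Omega^2/(\Omega^2-j^2)$ and (5), the two integrals in $C$ are

$$(-1)^{m_1+m_2}\,\frac{\omega_1\omega_2+K^2}{2K^2}\qquad\text{and}\qquad-(-1)^{m_1+m_2}\,\frac{m_1m_2}{2K^2}.$$

Let $\kappa_j=\sqrt{k^2+m_j^2}$, and introduce the mismatch $\Theta=\kappa_1+\kappa_2-\Omega$. Up to a mirror image, which conjugates $\lambda$, we may write $\lambda=-i\kappa_1+\Lambda$. The solvability condition of (14) becomes

$$(\Lambda+\gamma_1)(\Lambda+\gamma_2-i\Theta)=\gamma_1\gamma_2\,H^2/H_{m_1m_2}^2,\tag{15}$$

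where

$$\boxed{\;H_{m_1m_2}=\frac{4K^2\sqrt{N_1N_2\,\gamma_1\gamma_2\,\omega_1\omega_2}}{b\,\omega_1\omega_2(\omega_1\omega_2+K^2)+m_1^2m_2^2}\;}\tag{16}$$

The ratio $H/H_{m_1m_2}$ does not depend on $\delta$. The real parts of the two roots of (15) add up to $-\gamma_1-\gamma_2$. Hence at most one root is nondecaying, and it is simple. Setting ${\rm Re}\,\Lambda=0$, one finds that this root grows precisely when

$$H>H_{m_1m_2}\sqrt{1+\frac{\Theta^2}{(\gamma_1+\gamma_2)^2}}.\tag{17}$$

Conversely, each such root is the limit of a true exponent of (9), as shown at the end of Appendix B. With $H_c$ the smallest of the numbers (16), we have proved the following.

**Theorem 1.** *Assume (3), and let $\delta$ be small enough.*

*(i) If $H<H_c$, all nontrivial normal modes decay, whatever their wavenumber.*

*(ii) If $H>H_c$, the plane wave is unstable. Each pair with $H_{m_1m_2}<H$ gives a simple growing exponent $\lambda=-i\kappa_1+\Lambda+o(\delta)$, with $\Lambda$ a root of (15). It grows in the band (17), up to a shift $o(\delta)$ of the edges.*

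*(iii) Every nontrivial mode that does not decay has $k=K+O(\delta)$ for some pair with $H_{m_1m_2}\le H$.*

Since $K>0$, the first instability always forms a pattern, with no condition on the sign of a detuning.

## V. Mode selection

Let $n_0$ be the integer part of $\Omega$. If $\Omega<1$, the only pair is $(0,0)$, and a subharmonic with $K=\Omega/2$ is excited. At higher frequencies the result depends on the nature of the losses.

*Viscous losses only.* Let $\alpha=0$, $\Omega>4$ and $B/A\ge4$. The last condition holds for water and most liquids. Then the critical pair is $(0,n_0)$, and

$$H_c=\frac{\pi\delta}{\sqrt2\,(B/A)}\,\frac{(\Omega^2-n_0^2)^{3/2}(\Omega^2+n_0^2)^{1/2}}{\Omega^3},\qquad K=\omega_1=\frac{\Omega^2-n_0^2}{2\Omega}.\tag{18}$$

The pump thus scatters off a low-frequency sound wave that runs along the walls. To prove (18), we use (5) to write (16) as

$$H_{m_1m_2}=\delta\Omega\sqrt{N_1N_2}\,\frac{\eta_+\eta_-\Sigma^{1/2}}{b(\eta_++\eta_-)+(\eta_--\eta_+)^2/\Sigma}.$$

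For $m_1=0$ we have $\eta_+=\eta_-=\eta$, and the fraction is $\eta^{3/2}(2-\eta)^{1/2}/2b$. This increases with $\eta$, so the best such pair is $(0,n_0)$. It has $\eta=\eta_0=1-n_0^2/\Omega^2\le9/25$, and gives (18).

For $m_1\ge1$ we have $\eta_+\ge\eta_0$ and $m_2-m_1\le n_0-2$. The latter gives

$$\frac{\eta_-}{\eta_0}\ge1+\frac{4n_0-4}{2n_0+1}\ge\frac73.$$

Since $\Sigma\ge\eta_--\eta_+$, the fraction is at least $\Sigma^{1/2}/[(b+1)/\eta_++(b-1)/\eta_-]$, which increases with both $\eta_\pm$. Evaluating it at $\eta_+=\eta_0$, $\eta_-=7\eta_0/3$, and using $b\ge2$,

$$\left(\frac{H_{m_1m_2}}{H_{0n_0}}\right)^2\ge\frac{98b^2}{(10b+4)^2}\,\frac{10-7\eta_0}{3(2-\eta_0)}\ge\frac{49}{72}\cdot\frac{187}{123}>1.$$

*The mean-field limit.* Now let $\alpha>0$, fix $n_0\ge2$, and let $\Delta=\Omega-n_0$ tend to zero in (16). Pairs with $m_1+m_2<n_0$ keep a finite threshold, and $H_{0n_0}$ is of order $\Delta^{1/2}$. The remaining pairs have lower thresholds, of order $\Delta$:

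$$K^2\simeq\frac{2m_1m_2\Delta}{n_0},\qquad H_{m_1m_2}\simeq\frac{4\pi\Delta}{(1+b)n_0}\sqrt{\frac{\gamma_1\gamma_2}{m_1m_2}}.\tag{19}$$

For these pairs

$$\frac{4\gamma_1\gamma_2}{m_1m_2}\simeq\frac{\alpha(\alpha+\delta n_0^2)}{m_1m_2}+\delta^2m_1m_2-2\alpha\delta.$$

This decreases over the whole range $m_1m_2\le n_0^2/4$ if

$$\alpha\ge(\sqrt5-2)\,\delta n_0^2/4.\tag{20}$$

Under (20), and for even $n_0$, the degenerate pair $m_1=m_2$ is therefore critical when $\Delta$ is small. Its wavenumber obeys $K^2\simeq2m_1(\Omega/2-m_1)$. By (8), the pump pressure amplitude at threshold is $4\gamma_1/[(1+b)\omega_1]$. These are the two relations (1), in the normalization of [10]. Thus (20) is a sufficient condition for the scenario of [8] to be the first instability, while (18) shows that it can be pre-empted.

## VI. Periodic patterns

The growing modes are accompanied by exact solutions of the nonlinear problem.

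**Theorem 2.** *Assume (3). Let $H>H_c$ differ from all the $H_{m_1m_2}$. Among the pairs with $H_{m_1m_2}<H$, choose one with the largest $K$, and let $\delta$ be small enough.*

*Then, for every small $\epsilon>0$, Eqs. (2) with the wall conditions have a strong solution with the same mean mass as the plane wave. It depends only on $\theta=kx+\varpi t$, $z$ and $t$, with periods $2\pi$ in $\theta$ and $T$ in $t$. It differs from the plane wave by*

$$\epsilon\,{\rm Re}\,(e^{i\theta}\Phi)+o(\epsilon),$$

*where $\Phi$ is a neutral mode of the pair, $k=K+O(\delta)$ and $\varpi=-\omega_1+O(\delta)$.*

*If $m_1=m_2$, the solution can be chosen symmetric under $x\to-x$, with $\varpi=-\Omega/2$ exactly.*

The first type of solution is a travelling stripe pattern. The second is a standing pattern with twice the period of the piston. Just above threshold, the chosen pair is a critical one. The proof is given in Appendix D.

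## VII. Acoustical estimates

For water we take a sound velocity of 1480 m/s, $B/A=5$ and a diffusivity of $4\times10^{-6}$ m²/s. A resonator 2 cm long then has $\delta\approx4\times10^{-7}$. A drive at 1.01 MHz corresponds to $\Omega=27.3$.

For $\alpha=0$, (18) gives $H_c\approx0.055\,\delta$. This is a piston amplitude of 0.15 nm, or a pump pressure of about 1.7 kPa. The low-frequency wave has a frequency of 11 kHz, and the pattern wavelength is 13 cm. The degenerate pair $(13,13)$ would need $H\approx1.12\,\delta$, twenty times more.

These figures refer to ideal walls. Viscous boundary layers would damp the low-frequency wave and raise its threshold.

## VIII. Conclusions

Transverse patterns of sound follow from the Navier–Stokes equations of a nondispersive fluid. The threshold is the minimum of the explicit expression (16) over finitely many pairs. It contains the mean-field result as a limit, and it reveals a lower, nondegenerate instability when the losses are purely viscous.

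The results are asymptotic in the losses, and we give no explicit bound on $\delta$. The detunings are large compared with the linewidths, so the narrow windows around the pump resonances, where the wave steepens [17], are not covered. Neither are heat conduction and no-slip walls. The stability of the patterns of Theorem 2 is left open.

## APPENDIX

### A. The plane wave

Expand $S$ in the functions $e^{in\Omega t}\cos m\xi$. Here $\tau=in\Omega$, and $d$ is given by (12) with $k=0$. The piston fixes the $m=0$ part of $S$ to be $(h/\pi)\cos\Omega t$. Projecting (6) on $\sin m\xi$ gives

$$S=S_{\rm lin}-{\cal M}_1f_1(S)-{\cal M}_2f_2(S),\tag{A-1}$$

where

$$f_1=\delta^{-2}[p(1)-p(1/J)-\delta S],\qquad f_2=\delta^{-2}[\ln J-\delta S].$$

The multipliers are ${\cal M}_1=\delta m^2/d$ and ${\cal M}_2=\delta\tau{\cal M}_1$, and both are zero for $m=0$. For $m\ge1$, the nonzero coefficients of $S_{\rm lin}$ have $n=\pm1$ and equal $(-1)^mh\tau(\tau+\alpha)/(\pi d)$.

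We work in the Banach algebra $H^N_tH^1_\xi$, with $N$ large. There $S_{\rm lin}=S_0+O(\delta)$. The functions $f_j$ are smooth in $(S,\delta)$, and reduce to multiples of $S^2$ at $\delta=0$.

We have $|{\rm Im}\,d|\ge\delta m^2|\tau|$, and $|d|\ge3m^2/4$ when $|\tau|\le m/2$. Hence $|{\cal M}_2|\le\delta$, and $|{\cal M}_1|\le C[\delta+(1+|n|)^{-1}]$. Moreover, ${\cal M}_1=O(\delta)$ uniformly in $m$ for each fixed $n$ such that $n\Omega$ is not a nonzero integer. If $\Pi$ projects on the harmonics with $n\Omega\in\mathbb Z$, it follows that $(1-\Pi){\cal M}_1\to0$ in norm.

The function $S_0^2$ contains only $n=0,\pm2$. By (3), $S_0$ therefore solves (A-1) up to $O(\delta)$. The linearization of (A-1) at $S_0$ is $1+{\cal K}$, where ${\cal K}$ is a multiple of ${\cal M}_1S_0$ up to $O(\delta)$. Since $\Pi S_0\Pi=0$, we have $\|{\cal K}^2\|\to0$, so $1+{\cal K}$ has a uniformly bounded inverse. The contraction principle gives (7) and local uniqueness.

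Finally, by (6), $g=\partial_\xi\ln J$ satisfies

$$\delta g_t+J^{-1}p'(1/J)\,g=Z_{tt}+\alpha Z_t.$$

The coefficient of $g$ is close to 1, so the periodic solution is bounded by twice the maximum of the right-hand side. Differentiating repeatedly gives the bounds on the derivatives of $S$.

### B. Convergence of the stability problem

Let $\|\cdot\|_s$ be the $L^2$ norm over one period, with the Fourier coefficients weighted by $(1+\kappa)^s$. Fields and sources are measured by

$$\|U\|_X=\|r\|_0+\|\mathbf V\|_0+\delta\|\mathbf V\|_1,\qquad \|F\|_Y=\|F_r\|_{-1}+\delta\|F_r\|_0+\|\mathbf F_V\|_{-1}.$$

Up to constants these are weighted $\ell^2$ norms. We use the weights to identify both spaces with $\ell^2$.

*The operator ${\cal B}$.* Its inviscid part is (11), with $S_0$ changed by $O(\delta)$. Its viscous part is of second order in $\mathbf V$ and of order zero in $r$, with smooth coefficients of size $O(\delta)$. Integrations by parts produce no boundary terms, since $w$, $\zeta$ and $\sin m\xi$ vanish at the walls.

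One integration shows that ${\cal B}:X\to Y$ is bounded uniformly in $\delta$ and $k$. A second one shows that, for bounded $k$, each fixed Fourier component of $({\cal B}-{\cal B}_0)U$ is $O(\delta)\|U\|_0$.

*The operator ${\cal G}$.* On the solenoidal part of a block, ${\cal T}_0^{-1}=(\tau+\alpha+\mu\kappa^2)^{-1}$. On the density and the potential part of the velocity,

$${\cal T}_0^{-1}=\frac1d\begin{pmatrix}\tau+2\gamma&\kappa\\-\kappa&\tau\end{pmatrix}.\tag{A-2}$$

For ${\rm Re}\,\tau\ge0$ we have ${\rm Re}(d/\tau)\ge2\gamma$, and therefore

$$|d|\ge2\gamma|\tau|,\qquad |d|\ge\tfrac12|\tau^2+\kappa^2|.\tag{A-3}$$

Use the first bound for $\kappa/2\le|\tau|\le2\kappa$ and the second otherwise. This gives $\kappa^2/|d|\le C(1+1/\delta\kappa)$.

Let $\kappa$ be bounded away from zero, and put $\nu=1+\delta\kappa$. With the weights of $X$ and $Y$, the entries of (A-2) have the sizes

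$$\frac{\kappa|\tau+2\gamma|}{\nu|d|},\qquad\frac{\kappa^2}{|d|},\qquad\frac{\nu\kappa|\tau|}{|d|}.$$

The solenoidal entry is at most $C\nu/(\mu\kappa)$. All of these are bounded by $C(1+1/\delta\kappa)$, so that

$$\|{\cal G}\|_{\text{block}}\le C(\delta+1/\kappa).\tag{A-4}$$

For bounded $\kappa$, a block is $O(\delta)$ whenever $\tau$ stays away from $0$ and $\pm i\kappa$.

*The limit.* If $k\to\infty$, or if ${\rm Re}\,\lambda$ stays away from zero, these estimates give $\|{\cal G}\|\to0$. Then (10) has no nonzero solution.

Otherwise, pass to a subsequence with $k\to k_*$ and $\lambda\to i\varpi$, and suppose $(k_*,\varpi)\ne(0,0)$. All blocks are then bounded, and converge along a further subsequence. Outside a finite set of blocks they are uniformly small. On any finite set of blocks, ${\cal B}$ may be replaced by ${\cal B}_0$ with an error $O(\delta)$. Hence ${\cal G}{\cal B}\to{\cal G}_*{\cal B}_0$ in norm, and the limit is compact. If $1+{\cal G}_*{\cal B}_0$ were injective, it would be invertible, and so would $1+{\cal G}{\cal B}$ for small $\delta$. This is the argument used in Sec. IV.

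*Existence of the exponents.* Near $k=K$, a Neumann series extends the bounds on ${\cal G}$ to ${\rm Re}\,\lambda\ge-c_0\delta$, for a small constant $c_0>0$. The convergence is uniform when $(k-K)/\delta$ and $\Lambda/\delta$ vary in a compact set of this region, and the operators are holomorphic in $\Lambda/\delta$.

We apply the theorem of Gohberg and Sigal [18]. It states that if holomorphic Fredholm families converge uniformly in norm on a closed disc, and the limit is invertible on its boundary, then the total multiplicity of the characteristic values inside is eventually that of the limit.

The limit operator has its range in the resonant waves, on which it splits into the couples (14). Only one couple has frequencies of opposite signs. The characteristic values are thus the roots of (15), with their multiplicities. Each root with ${\rm Re}\,\Lambda>-c_0\delta$ therefore yields exactly one exponent, which is simple.

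### C. Long waves

Let $k\to0$ and $\lambda\to0$, with ${\rm Re}\,\lambda\ge0$. Denote by $\langle\cdot\rangle$ the average over $\xi$ and $t$. The block $(0,0)$ consists of $r_0=\langle r\rangle$ and $u_0=\langle u\rangle$. Averaging (9) gives the exact relations

$$\lambda r_0+iku_0=0,\qquad(\lambda+\alpha)u_0+ik\langle c^2r\rangle+\delta k^2\langle Ju\rangle=0.\tag{A-5}$$

Let $Q$ project on the other blocks, and redefine ${\cal G}=\delta{\cal T}_0^{-1}Q$. Appendix B applies to this operator. Condition (13) now reads $n\Omega=\pm m$, which never holds for two consecutive $n$. Hence $({\cal G}_*{\cal B}_0)^2=0$, and $1+{\cal G}{\cal B}$ has a uniformly bounded inverse. In addition, the part of ${\cal G}$ with $n=\pm1$ tends to zero in norm.

Let $e_r=(1,0,0)$ and $e_u=(0,1,0)$. Define $\Psi=(1+{\cal G}{\cal B})^{-1}e_r$, evaluated at $k=\lambda=0$. This field is real, has $u=0$, and solves (9). It represents the change of mass.

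We have ${\cal B}e_r={\cal B}_0e_r+O(\delta)$. The first term is a gradient with $n=\pm1$, on which ${\cal G}=O(\delta)$ by (A-3). Thus $\|\Psi-e_r\|_X=O(\delta)$.

Write $U=r_0\Psi+u_0e_u+U'$, and let $R=|r_0|+|u_0|$. Substitute the first two terms in (9) and apply $Q$. The residual has $Y$ norm $O(\delta)(|\lambda r_0|+kR)$, which is $O(\delta kR)$ by (A-5). Therefore

$$U'=-{\cal G}\,[{\cal B}U'+O(kR)].$$

It follows that $\|U'\|_X=O(kR)$, and that the harmonics $n=\pm1$ of $U'$ are $o(kR)$. Since $c^2-1=-2b\delta S_0+O(\delta^2)$ and $\langle J\rangle=1$,

$$\langle c^2r\rangle=\bar c^2r_0+o(\delta kR),\qquad\langle Ju\rangle=u_0+O(\delta kR).$$

The constant $\bar c^2=\langle c^2\Psi_r\rangle$ is real and tends to 1. With $\Gamma=\alpha+\delta k^2$, the second equation in (A-5) becomes

$$(\lambda+\Gamma)u_0+ik\bar c^2r_0=o(\delta k^2R).\tag{A-6}$$

A nonzero mode has $R>0$. If $k=0$, then $U'=0$ and only the trivial modes remain.

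If $k>0$, multiply (A-6) by $u_0^*$. By (A-5), $ikr_0u_0^*=\lambda^*|r_0|^2$. Taking real parts gives $\Gamma|u_0|=o(\delta k^2R)$. Since $\Gamma\ge\delta k^2$, this implies $u_0=o(r_0)$, and then $\lambda=o(k)$ by (A-5). Every term of (A-6) other than $ik\bar c^2r_0$ is now $o(k|r_0|)$, which is a contradiction.

### D. Proof of Theorem 2

The difficulty is the loss of a derivative in the continuity equation. We remove it with the effective velocity of Hoff and Haspot [19], and then use a degree argument of the kind developed by Ize [20]. From now on $\delta$ is small and fixed.

*Neutral point.* By Appendix B, the exponent $\lambda(k)$ of the chosen pair is simple from $k=K$ to slightly beyond the edge of the band. It is therefore analytic in $k$, and ${\rm Re}\,\lambda$ changes sign at an isolated zero $k_0$. Let $\lambda(k_0)=i\varpi_0$, and let $\Phi$ be the mode. By Theorem 1(iii) and the choice of the pair, there is no neutral mode at the wavenumbers $lk_0$ with $l\ge2$.

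*Fixed domain.* We take $v_y=0$. Let $\ell=L(t)/\pi$, $s=z/\ell$ and $\mathbf v^\circ=\mathbf v-\dot\ell s\,\mathbf e_z$. Extend $\rho$ and $v^\circ_x$ evenly in $s$, and $v_z^\circ$ oddly. This takes care of the wall conditions and places the problem on the torus of $(\theta,s,t)$. There $\nabla=(k\partial_\theta,\ell^{-1}\partial_s)$, and $\partial_t$ is to be read as $\partial_t+\varpi\partial_\theta$.

Put $r=\ln(\rho/\bar\rho)$, $\mathbf V=\mathbf v-\bar{\mathbf v}$ and $q=p(\rho)-p(\bar\rho)$, where bars denote the plane wave. With $D_t=\partial_t+\mathbf v^\circ\cdot\nabla$, consider

$$\begin{aligned}
D_tr+\nabla\cdot\mathbf V+\mathbf V\cdot\nabla\ln\bar\rho&=-\mathsf m,\\
\rho\,\partial_t\mathbf V-\mathbb L\mathbf V+\nabla q&=\mathbf f-\mathsf j\rho\,\mathbf e_x.
\end{aligned}\tag{A-7}$$

Here

$$\mathbf f=-\rho(\mathbf v^\circ\cdot\nabla\mathbf V+\mathbf V\cdot\nabla\bar{\mathbf v}+\alpha\mathbf V)-(\rho-\bar\rho)\,\bar{\mathbf a},$$

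and $\bar{\mathbf a}$ is the bounded field given by the acceleration of the plane wave plus $\alpha\bar{\mathbf v}$. The constants $\mathsf m$ and $\mathsf j$ are the averages of $\ell(\rho-\bar\rho)$ and $\ell\rho V_x$ over the torus.

Integrating the mass balance gives $\mathsf m=0$. The horizontal momentum balance then gives $(1+\alpha)\mathsf j=0$. So a solution of (A-7) solves (2) with the correct mass. The same argument excludes the trivial modes from the linearization of (A-7).

*A compact map.* Let $q_0(t)$ be the spatial mean of $q$, and set

$$\mathbf G=\delta^{-1}\nabla\nabla^{-2}(q-q_0),\qquad\mathbf V'=\mathbf V-\mathbf G.$$

Then $\mathbb L\mathbf G=\nabla q$, and for any constant $\Lambda_0$ the system becomes

$$\rho(\partial_t+\Lambda_0)\mathbf V'-\mathbb L\mathbf V'=\mathbf f+\rho\,[\Lambda_0(\mathbf V-\mathbf G)-\dot{\mathbf G}-\mathsf j\mathbf e_x],\tag{A-8}$$

$$D_tr+q/\delta=q_0/\delta-\nabla\cdot\mathbf V'-\mathbf V\cdot\nabla\ln\bar\rho-\mathsf m.\tag{A-9}$$

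The symbol $\dot{\mathbf G}$ stands for $\partial_t\mathbf G$ with $\partial_tq$ eliminated through the continuity equation. That equation gives $\partial_tq=-\nabla\cdot(q\mathbf v^\circ)+f_0$, where $f_0$ is a smooth function of $r,\mathbf V,\nabla\mathbf V$ with bounded coefficients. Since $\nabla\nabla^{-2}\nabla\cdot$ is bounded on $L^6$, estimating $\dot{\mathbf G}$ in $L^6$ requires no derivative of $r$.

Let $E$ be the space of fields $U=(r,\mathbf V)$ with the stated parities and with $r,\mathbf V,\nabla\mathbf V$ continuous. For small $U\in E$, we define ${\cal F}(U)$ in three steps.

1. Solve (A-8) for $\mathbf V'$, with $\rho$ and the right-hand side computed from $U$. For large $\Lambda_0$, parabolic $L^p$ theory [21] gives a unique periodic solution with $\partial_t\mathbf V',\nabla^2\mathbf V'\in L^6$. Hence $\mathbf V'$ and $\nabla\mathbf V'$ are Hölder continuous.

2. Solve (A-9) for a new $r$, keeping $D_t$ and the right-hand side frozen. Along each trajectory this is a scalar equation with relaxation rate at least $1/2\delta$. It has a unique small bounded solution, which is periodic by uniqueness. The right-hand side is Hölder continuous in space; for the term containing $\nabla\ln\bar\rho$, this holds because $V_z$ vanishes at the walls. Trajectories separate at a rate at most $\|\nabla\mathbf v^\circ\|_\infty\ll1/\delta$, so the new $r$ is Hölder continuous.

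3. Put $\mathbf V=\mathbf V'+\mathbf G$, with $\mathbf G$ computed from the new $r$. By the Schauder estimates, $\mathbf V$ and $\nabla\mathbf V$ are Hölder continuous.

Thus ${\cal F}$ is compact, and continuous in $(U,k,\varpi)$. At a fixed point, steps 2 and 3 give the first equation of (A-7). Hence $\mathsf m=0$ and $\dot{\mathbf G}=\partial_t\mathbf G$, and step 1 gives the second equation. Differentiating (A-9) in space then gives $\nabla r\in L^6$, so the solution is strong.

Steps 1 and 3 depend smoothly on their data. In step 2, the trajectories differ from those of the plane wave by $O(\|U\|)$, and the right-hand side has Hölder norm $O(\|U\|)$. The error of linearization is therefore $o(\|U\|)$ in the maximum norm, and by interpolation in a weaker Hölder norm. Consequently

$${\cal F}(U)={\cal A}(k,\varpi)U+o(\|U\|)$$

uniformly in the parameters. The operator ${\cal A}$ is compact, and the same estimate shows that it is norm-continuous in $(k,\varpi)$.

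*The kernel.* The operator ${\cal A}$ preserves each harmonic $e^{il\theta}$. On it, $U={\cal A}U$ is the normal mode problem with wavenumber $lk$ and exponent $il\varpi$.

A mode from $X$ does belong to $E$. Indeed, step 1 gives $\partial_t\mathbf V',\nabla^2\mathbf V'\in L^2$. As $l$ is fixed, the problem has one space dimension, so $\nabla\mathbf V'\in L^6$ and step 2 makes $r$ continuous. One more pass through the three steps gives $U\in E$.

At $(k_0,\varpi_0)$, the kernel of $1-{\cal A}$ therefore consists of the fields ${\rm Re}(\beta e^{i\theta}\Phi)$, with $\beta\in\mathbb C$. On $l=1$, ${\cal A}$ extends holomorphically in $\lambda=i\varpi$. Its characteristic value $\lambda(k)$ is simple, since a Jordan chain would give a solution $e^{\lambda t}(\Phi_1+t\Phi)$ of (9), with $\Phi_1$ periodic.

*Degree.* Choose a complex functional $\varphi$ of the first harmonic, with value 1 on $\Phi$. Choose also a first-harmonic field $\Phi^\dagger$ outside the range of $1-{\cal A}(k_0,\varpi_0)$. The bordered operator

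$$(W,\beta)\mapsto\big((1-{\cal A})W-{\rm Re}(\beta e^{i\theta}\Phi^\dagger),\ \varphi(W)\big)$$

is invertible near $(k_0,\varpi_0)$. Let $(W_0,\beta_0)$ be the preimage of $(0,1)$. By simplicity, $\beta_0(k,\varpi)$ equals $i\varpi-\lambda(k)$ times a nonvanishing continuous factor.

Setting $U=\epsilon W$ with $\varphi(W)=1$, the fixed point equation becomes

$$W=W_0(k,\varpi)+R_1,\qquad\beta_0(k,\varpi)+R_2=0.\tag{A-10}$$

The remainders are compact, and tend to zero with $\epsilon$ uniformly on bounded sets.

Consider (A-10) on the product of a ball in $E$, containing $W_0$, and a small rectangle around $(k_0,\varpi_0)$. For small $\epsilon$, its Leray–Schauder degree is the winding number of $\beta_0$ along the boundary of the rectangle. This is $\pm1$, because ${\rm Re}\,\lambda$ changes sign at $k_0$. A solution therefore exists. The rectangle can be shrunk as $\epsilon\to0$, which gives the expansion in Theorem 2.

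Finally, let $m_1=m_2$. Reflection combined with complex conjugation maps the exponent $\lambda(k)$ to $\lambda(k)^*-i\Omega$. Uniqueness then forces ${\rm Im}\,\lambda(k)=-\Omega/2$. For $\varpi=-\Omega/2$, the reflection $x\to-x$ acts on the torus as $\theta\to-\theta-\Omega t$, and commutes with ${\cal F}$. On the symmetric fields the kernel has real dimension one, and $\beta_0$ can be taken real. It changes sign at $k_0$, so the same argument applies with $k$ as the only parameter. This completes the proof.

## References

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] K. Kumar and L. S. Tuckerman, J. Fluid Mech. **279**, 49 (1994).

[3] A. Korpel and R. Adler, Appl. Phys. Lett. **7**, 106 (1965).

[4] L. Adler and M. A. Breazeale, J. Acoust. Soc. Am. **48**, 1077 (1970).

[5] N. Yen, J. Acoust. Soc. Am. **57**, 1357 (1975).

[6] D. Rinberg, V. Cherepanov and V. Steinberg, Phys. Rev. Lett. **76**, 2105 (1996).

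[7] L. A. Ostrovsky and I. A. Soustova, Sov. Phys. Acoust. **22**, 416 (1976); L. A. Ostrovsky, I. A. Soustova and A. M. Sutin, Acustica **39**, 298 (1978).

[8] V. J. Sánchez-Morcillo, J. Acoust. Soc. Am. **115**, 111 (2004); arXiv:nlin/0301013.

[9] G.-L. Oppo, M. Brambilla and L. A. Lugiato, Phys. Rev. A **49**, 2028 (1994).

[10] I. Pérez-Arjona and V. J. Sánchez-Morcillo, Phys. Rev. E **72**, 066202 (2005).

[11] I. Pérez-Arjona, V. J. Sánchez-Morcillo and V. Espinosa, arXiv:0801.1747.

[12] I. Pérez-Arjona, V. J. Sánchez-Morcillo and G. J. de Valcárcel, arXiv:nlin/0702009.

[13] K. S. Das, S. W. Morris and A. Bhattacharyay, Nonlinearity **22**, 2981 (2009).

[14] A. Celik and M. Kyed, arXiv:1611.08883; B. Rainer and B. Kaltenbacher, arXiv:2407.17043.

[15] M. N. Azlan, S. Enomoto and Y. Kagei, arXiv:2102.13315.

[16] Y. Kagei and T. Nishida, Arch. Ration. Mech. Anal. **231**, 1 (2019).

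[17] W. Chester, J. Fluid Mech. **18**, 44 (1964).

[18] I. C. Gohberg and E. I. Sigal, Math. USSR Sb. **13**, 603 (1971).

[19] D. Hoff, J. Differential Equations **120**, 215 (1995); B. Haspot, Arch. Ration. Mech. Anal. **202**, 427 (2011).

[20] J. Ize, Mem. Amer. Math. Soc. **7**, no. 174 (1976).

[21] R. Denk, M. Hieber and J. Prüss, Math. Z. **257**, 193 (2007).
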